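# Embedded minimal surfaces of least total curvature in four-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least total curvature of a complete, embedded, orientable minimal surface of genus $g\geq1$ with one end in $\mathbb R^N$, $N\ge4$. The answer is $4\pi(g+1)$. The lower bound comes from a residue identity at the end. To attain it we push a Chen–Gackstatter surface into $\mathbb R^4$ along a harmonic function which separates its double points, and close the periods by a degree argument that terminates at a Hermite polynomial. Complex curves cannot attain the minimum when $g\ge2$.

**Keywords.** Minimal surfaces; total curvature; embeddedness; Chen–Gackstatter surfaces; period problem.

**MSC.** 53A10; 53C42.

## 1. Introduction

The total absolute curvature of a complete, oriented minimal surface of genus $g$ in $\mathbb R^N$ with a single end is, when finite,
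$$C=\int|K|\,dA=2\pi(2g-1+m),\tag{1.1}$$
where $m\ge1$ is the multiplicity of the end [CO, HO]. The least total curvature problem asks how small $C$ can be for a given $g$. Two classical sources of examples bear on it:

- the **Chen–Gackstatter surfaces** in $\mathbb R^3$ exist in every genus and have $m=3$ [CG, S, WW], but they intersect themselves;
- **complex algebraic curves** can be embedded, but their genus is at most $(m-1)(m-2)/2$.

The plane is the only embedded one-ended minimal surface of finite total curvature in $\mathbb R^3$, so the problem for embedded surfaces begins in $\mathbb R^4$. Our aim is to solve it in every genus and codimension. The main step is an existence theorem.

**Theorem 1** (Theorem 4.4): *for every $g\ge1$ there is a complete, properly embedded minimal surface in $\mathbb R^4$ of genus $g$, with one end and $C=4\pi(g+1)$. It is not holomorphic for any orthogonal complex structure.*

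In the opposite direction, (1.1) leaves room for $m=2$, and the complex parabola shows that this value occurs in $\mathbb R^4$. We rule it out in positive genus.

**Theorem 2** (Proposition 2.1 and Corollary 4.5): *for $g\geq 1$ and $N\ge4$, the least total absolute curvature of a complete, embedded, orientable minimal surface in $\mathbb R^N$ with genus $g$ and one end is $4\pi(g+1)$.*

In particular, embedded one-ended minimal surfaces in $\mathbb R^4$ with the area growth of three planes have unbounded genus.

### Context and further discussion

For immersed surfaces in $\mathbb R^3$ the one-ended problem was solved by Chen and Gackstatter [CG] in genus one and two, and by Sato [S] and Weber–Wolf [WW] in general. The two-ended problem is treated in [FS, BBFK]. In $\mathbb R^4$, Lee and Yeon [LY1, LY2] study embedded surfaces with three planar ends.

The closest earlier work is that of Soret and Ville [SV] on non-holomorphic one-ended tori in $\mathbb R^4$ with $C=8\pi$. On the square torus they find a family extending the Chen–Gackstatter surface. The idea of deforming that torus into four-space is thus theirs, and our examples of genus one may well belong to their family. We know of no earlier embedded example with $m=3$ and $g\ge2$.

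Our starting point is the Weierstrass data of [S, WW]. A fourth coordinate perturbs their period problem and destroys both of its reflection symmetries, so we need to know that some solution survives an arbitrary small perturbation. This has two ingredients. Along the real locus we compute a Brouwer degree, by deforming the hyperelliptic periods to residues. The residue equations are solved by a Hermite polynomial; these polynomials also govern a degenerate period problem in the work of Traizet and Weber [TW]. Transversally to the real locus we prove nondegeneracy with a Jacobi field.

The construction is perturbative, and we claim neither uniqueness nor continuous dependence on the deformation parameter. Non-orientable surfaces and surfaces with several ends are not addressed.

### Plan of the paper

Section 2 recalls the Weierstrass representation and proves the lower bound. Section 3 studies the period problem in $\mathbb R^3$. In Section 4 we add the fourth coordinate and prove Theorems 1 and 2. The analysis of colliding branch points, on which the degree computation rests, is carried out in the Appendix.

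## 2. One-ended minimal surfaces: a review and a lower bound

### 2.1. Weierstrass data

Surfaces are connected and oriented, and a dot denotes the complex bilinear extension of the Euclidean product. We use the following facts from [CO, HO].

Let $X:M\to\mathbb R^N$ be a complete minimal immersion of finite total curvature with one end. Then $M$ is conformally a compact Riemann surface $\overline M$ with one point $\infty$ removed. The form $\phi=2\partial X$ is meromorphic on $\overline M$, and

1. $\phi\cdot\phi=0$;
2. $\phi$ is holomorphic and nowhere zero on $M$;
3. the periods of $\phi$ are purely imaginary.

At $\infty$ the form $\phi$ has a pole of order $m+1\ge2$, and (1.1) holds. The residue there vanishes, since there is no other pole. Conversely, if $\phi$ satisfies (1)–(3) and has a pole at $\infty$, then $X=\operatorname{Re}\int\phi$ is a complete, proper minimal immersion of finite total curvature.

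### 2.2. Ends of low multiplicity

**Proposition 2.1.** *If $m\le2$, then $g=0$.*

*Proof.* Let $1/z$ be a local coordinate at $\infty$, and write $\phi=(vz+w+O(z^{-2}))\,dz$. Condition (1) gives $v\cdot v=v\cdot w=w\cdot w=0$, so $W=\operatorname{span}(v,w)$ is isotropic. The components of $X$ orthogonal to $W\oplus\overline W$ are bounded harmonic functions on $M$, hence constant.

Choose a Hermitian orthonormal basis $(w_k)$ of $W$, with $w_1$ proportional to $v$ if $v\neq0$. Put $Z_k=X\cdot\overline{w_k}$. The forms $\theta_k=\partial\overline{Z_k}=\frac12\phi\cdot w_k$ are holomorphic on all of $\overline M$, and (1) becomes
$$\sum_k\partial Z_k\;\theta_k=0.\tag{2.1}$$

If $\dim W=1$, then $\theta_1=0$. So $Z_1:M\to\mathbb C$ is holomorphic, proper and unbranched, and $M\simeq\mathbb C$.

If $\dim W=2$, an affine change of $z$ gives $Z_1=z^2+O(1)$ and $Z_2=cz+O(1)$ with $c\ne0$. Both remainders extend harmonically across $\infty$. Write
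$$\theta_1=(\alpha_1z^{-2}+\alpha_2z^{-3}+\cdots)\,dz,\qquad\theta_2=(\beta z^{-2}+\cdots)\,dz.$$
The coefficient of $z^{-2}dz^2$ in (2.1) gives $2\alpha_2+c\beta=0$. On the other hand $d(Z_k\theta_k)=\overline{\theta_k}\wedge\theta_k$, so Stokes' theorem gives
$$\alpha_2=\frac1{2\pi i}\int_M\overline{\theta_1}\wedge\theta_1\ge0,\qquad c\beta=\frac1{2\pi i}\int_M\overline{\theta_2}\wedge\theta_2\ge0.$$
Hence $\theta_2=0$, and $Z_2$ is a meromorphic function of degree one on $\overline M$. $\square$

## 3. The Chen–Gackstatter period problem

### 3.1. Classical geometry

Fix $g\ge1$. To a vector of gaps $d\in\mathbb R_{>0}^{2g}$ we attach the nodes $t_0=0$ and $t_j=d_1+\dots+d_j$, the intervals $I_j=(t_{j-1},t_j)$, and
$$A=\prod_{j\ \mathrm{even}}(x-t_j),\qquad B=\prod_{j\ \mathrm{odd}}(x-t_j),\qquad f=\frac AB.$$
Since zeros and poles interlace, there are $r_j>0$ and $x_*\in\mathbb R$ with
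$$f=x-x_*-\sum_{j\ \mathrm{odd}}\frac{r_j}{x-t_j},\qquad\frac1f=\sum_{j\ \mathrm{even}}\frac{r_j}{x-t_j},\qquad\sum_{j\ \mathrm{even}}r_j=1.\tag{3.1}$$
Thus $f$ maps the upper half-plane $\mathbb H$ to itself, and $f'>0$ on the real line away from the poles.

The affine curve $M_d=\{y^2=AB\}$ has genus $g$ and one end. Near the end we use the coordinate $z$ with $x=z^2$ and $y\sim z^{2g+1}$. Let $G=A/y$, so that $G^2=f$ and $G\sim z$, and consider
$$\phi=\left(\frac{B-A}{2y},\ -i\,\frac{B+A}{2y},\ 1\right)dx.\tag{3.2}$$
This form satisfies (1) and (2). Integrals on $M_d$ will always start at the point $(0,0)$.

#### 3.1.1. Periods

For $1\le j\le2g$ put
$$a_j=\int_{I_j}|f|^{1/2}dx,\qquad b_j=\int_{I_j}|f|^{-1/2}dx.$$
Let $e_j=1$ for odd $j$ and $e_j=i$ for even $j$. The cycles $\gamma_j$ lying over the closures of the $I_j$ form a basis of $H_1(M_d,\mathbb Z)$. With suitable orientations,
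$$\oint_{\gamma_j}\frac{A\,dx}y=2e_ja_j,\qquad\oint_{\gamma_j}\frac{B\,dx}y=2\overline{e_j}\,b_j.\tag{3.3}$$
These formulas extend $a$ and $b$ holomorphically to complex $d$ near $\mathbb R_{>0}^{2g}$. Condition (3) says that the two periods in (3.3) are complex conjugate, that is, $a(d)=\overline{b(d)}$.

**Definition 3.1.** A vector $d\in\mathbb R_{>0}^{2g}$ is *balanced* if $a(d)=b(d)$. The immersion $X=\operatorname{Re}\int\phi:M_d\to\mathbb R^3$ is then a *Chen–Gackstatter surface*.

**Example 3.2** ($g=1$). For $d=(\ell,\ell)$ the periods are Euler integrals,
$$a_j=\tfrac12\ell^{3/2}\,\mathrm B(\tfrac14,\tfrac32),\qquad b_j=\tfrac12\ell^{1/2}\,\mathrm B(\tfrac34,\tfrac12),$$
and $d$ is balanced for $\ell=6\,\Gamma(3/4)^2/\Gamma(1/4)^2$.

#### 3.1.2. Symmetries and double points

For real $d$ the curve carries the involutions
$$R_1(x,y)=(\bar x,-\bar y),\qquad R_2(x,y)=(\bar x,\bar y).$$
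Since $f$ is real only for real $x$, their fixed sets are $G^{-1}(i\mathbb R\cup\infty)$ and $G^{-1}(\mathbb R\cup\infty)$. Near the end they act by $z\mapsto-\bar z$ and $z\mapsto\bar z$.

The closure $Q\subset M_d$ of $\{0<\arg G<\pi/2\}$ is a fundamental domain for $\langle R_1,R_2\rangle$, and $x$ identifies it with $\overline{\mathbb H}$. If $d$ is balanced, $R_k$ changes the sign of $X_k$ and preserves the other two coordinates.

**Lemma 3.3.** *Let $d$ be balanced. If $X(p)=X(q)$ and $p\neq q$, then $q=R_1p$ or $q=R_2p$.*

*Proof.* On $Q$ write $x=\xi+i\eta$ and $G=e^{s+i\vartheta}$. Then $X_3=\xi$, and for $\eta>0$
$$\partial_\eta X_1=\cosh s\,\sin\vartheta>0,\qquad\partial_\eta X_2=\cosh s\,\cos\vartheta>0.$$
Every boundary point $\xi$ is fixed by some $R_k$, so $X_k$ vanishes there. For that $k$, the function $|X_k|$ increases strictly from $0$ along the vertical ray above $\xi$.

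It follows that $(|X_1|,|X_2|,X_3)$ is injective on $Q$, so $q\in\{R_1p,R_2p,R_1R_2p\}$. In the last case $X_1(p)=X_2(p)=0$, which forces $x(p)$ to be real. Then one of the two involutions fixes $p$, and the other maps it to $q$. $\square$

### 3.2. Real deformations and Hermite polynomials

Let $r_j^{\rm o}$ and $r_j^{\rm e}$ be the coefficients in (3.1) that belong to the odd and the even endpoint of $I_j$. For $0\le\tau\le1$ define $\Phi^\tau:\mathbb R^{2g}_{>0}\to\mathbb R^{2g}$ by
$$\Phi^\tau_j=\big[(1-\tau)a_j+\tau r_j^{\rm o}\big]-\big[(1-\tau)b_j+\tau r_j^{\rm e}\big].\tag{3.4}$$

**Lemma 3.4.** *The set $\{(d,\tau):\Phi^\tau(d)=0\}$ is a compact subset of $\mathbb R_{>0}^{2g}\times[0,1]$.*

The proof is given in the Appendix.

**Proposition 3.5.** *The balanced vectors form a compact set, around which $a-b$ has Brouwer degree $\pm1$.*

*Proof.* We have $\Phi^0=a-b$. By Lemma 3.4 and homotopy invariance, it suffices to show that $\Phi^1$ has exactly one zero and that this zero is nondegenerate.

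The equation $\Phi^1=0$ says that all the $r_j$ are equal. By (3.1) their common value is $c=1/(g+1)$, and the equation is equivalent to
$$B=cA',\qquad A=(x-x_*)B-cB'.\tag{3.5}$$
Eliminating $B$, we obtain $\mathcal DA=0$, where
$$\mathcal D=1-c\,(x-x_*)\,\partial_x+c^2\partial_x^2.$$
On polynomials $\mathcal D$ is triangular, with diagonal entry $1-ck$ in degree $k$. Its only monic solution of degree $g+1$ is therefore a multiple of the Hermite polynomial $He_{g+1}\big((x-x_*)/\sqrt c\big)$. The zeros of this polynomial are real and simple, and they interlace with those of its derivative. The requirement $t_0=0$ determines $x_*$. So $\Phi^1$ has exactly one zero.

Now let $\delta$ be a tangent vector killed by $D\Phi^1$ at this zero. The variations $\delta r_j$ are all equal, and they vanish by the last identity in (3.1). Hence (3.5) holds to first order, and $\mathcal D(\delta A+\delta x_*\,A')=0$. This polynomial has degree at most $g$, so it is zero. Evaluating it at $x=0$, where $\delta A=0$ and $A'\neq0$, gives $\delta x_*=0$. Thus $\delta A=\delta B=0$, and $\delta=0$. $\square$

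### 3.3. Imaginary deformations

For real $d$ and small $\delta\in\mathbb R^{2g}$,
$$a(d+i\delta)-\overline{b(d+i\delta)}=(a-b)(d)+iL(d)\,\delta+O(|\delta|^2),\qquad L=D(a+b).\tag{3.6}$$

**Proposition 3.6.** *The real matrix $L(d)$ is invertible at every balanced $d$.*

*Proof.* Suppose $L(d)\delta=0$. On $Q\simeq\overline{\mathbb H}$ let $F_\pm=\int_0^xG^{\pm1}dx$, so that
$$X_1-iX_2=\tfrac12\big(\overline{F_-}-F_+\big).\tag{3.7}$$
Let $V_\pm$ and $\psi$ be the derivatives of $F_\pm$ and $\log G$ in the direction $\delta$, at fixed $x$. Then $V_\pm'=\pm\psi\,G^{\pm1}$, and
$$\psi=-\frac12\sum_{j=1}^{2g}\frac{(-1)^j\,\delta t_j}{x-t_j}.$$

The unit normal of $X$ is $\nu=(2\operatorname{Re}G,\,-2\operatorname{Im}G,\,|G|^2-1)/(1+|G|^2)$. Moving $d$ in the direction $i\delta$ deforms $X$, on compact subsets of $\mathbb H$, through minimal immersions with the same $X_3$. By (3.7) the normal component of this deformation is
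$$v=\frac{\operatorname{Im}\big((V_++\overline{V_-})\,\overline G\big)}{1+|G|^2}.$$
It therefore solves the Jacobi equation $\Delta v+|\nabla\nu|^2v=0$. This equation is conformally invariant, and we regard it as an equation on $\overline{M_d}$ with a smooth conformal metric.

We first show that $v$ extends to a smooth solution on $\overline{M_d}$. Put $I_0=(-\infty,0)$ and $I_{2g+1}=(t_{2g},\infty)$. For every real vector of gaps, and every $0\le j\le 2g+1$, we have on $I_j$
$$G\in e_j\mathbb R,\qquad F_++\overline{F_-}\in\sum_{1\le l<j}e_l\,(a_l+b_l)+e_j\mathbb R.$$
Differentiating and using $L(d)\delta=0$, we find $V_++\overline{V_-}\in e_j\mathbb R$. So $v$ vanishes on each $I_j$.

Near a node, $V_\pm=O(|x-t_j|^{-1/2})$ and $|G|/(1+|G|^2)=O(|x-t_j|^{1/2})$. Near infinity the same quantities are $O(|x|^{1/2})$ and $O(|x|^{-1/2})$. Hence $v$ is bounded. Extend it to be odd under both $R_1$ and $R_2$. The result is a bounded solution on the complement of a finite set, and so it is a smooth solution on $\overline{M_d}$.

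The function $\nu_1$ is another smooth solution, and its zero set is the fixed set of $R_1$. The map $G$ is unramified along that set: $f'>0$ on the real line, and $G$ has simple zeros or poles over the nodes and at $\infty$. Thus $\nu_1$ vanishes exactly to first order there, and $v/\nu_1$ is smooth on $\overline{M_d}$. It satisfies
$$\operatorname{div}\big(\nu_1^2\,\nabla(v/\nu_1)\big)=0,$$
so it is constant, by integration by parts. Since $v$ is odd and $\nu_1$ is even under $R_2$, we get $v=0$.

Apply the Laplacian to the numerator of $v$. This gives $\operatorname{Im}(V_+'\overline{G'})=0$, so the meromorphic function $V_+'/G'=\psi G/G'$ is real on $\mathbb H$, and hence constant. But $G'/G$ has a pole at $x=0$ and $\psi$ does not. Therefore $\psi=0$ and $\delta=0$. $\square$

**Corollary 3.7.** *There is a bounded open set $\Omega\subset\mathbb C^{2g}$, on whose closure the nodes are distinct and the periods (3.3) are defined, with the following properties. Every zero of $a-\overline b$ in $\overline\Omega$ is a balanced vector lying in $\Omega$, and $\deg(a-\overline b,\Omega,0)\ne0$.*

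*Proof.* The sign of $\det L$ splits the balanced vectors into two disjoint compact sets. By Proposition 3.5, $a-b$ has non-zero degree around one of them. Choose an open neighbourhood $U\Subset\mathbb R^{2g}_{>0}$ of that set such that $\det L$ has constant non-zero sign on $\overline U$. Then $a-b$ does not vanish on $\partial U$.

Let $\Omega=\{d+i\delta:d\in U,\ |\delta|<\rho\}$ with $\rho$ small, and scale the remainder in (3.6) linearly to zero. Throughout this homotopy the imaginary part vanishes only for $\delta=0$, and there the real part is $(a-b)(d)$. This proves the statement about the zeros. It also shows that the degree is that of $(d,\delta)\mapsto\big((a-b)(d),L(d)\delta\big)$, namely $\operatorname{sign}(\det L)\cdot\deg(a-b,U,0)$. $\square$

## 4. Deformation into four-space

### 4.1. The fourth coordinate

The real parts of the periods identify the holomorphic forms on $\overline{M_d}$ with $\mathbb R^{2g}$. So for each $d\in\overline\Omega$ there is a unique polynomial $P=P_d$, of degree $g$ and with leading coefficient $(1-i)/2$, such that $P\,dx/y$ has purely imaginary periods. It depends continuously on $d$. Define
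$$u=\operatorname{Re}\int\frac{P\,dx}y=\operatorname{Re}z+\operatorname{Im}z+O(1).\tag{4.1}$$

**Lemma 4.1.** *If $d$ is balanced, then $(X,u):M_d\to\mathbb R^4$ is injective.*

*Proof.* By Lemma 3.3 it is enough to show that $u_k=\frac12(u-u\circ R_k)$ vanishes only on the fixed set of $R_k$.

The difference $u_1-\operatorname{Re}z$ extends harmonically across $\infty$. It vanishes there because it is odd under $R_1$. Consider the open set $\{\operatorname{Re}G>0\}$, which near $\infty$ coincides with $\{\operatorname{Re}z>0\}$. The function $u_1$ vanishes on the boundary of this set and has non-negative lower limit at $\infty$ within it. Since $u_1$ is harmonic and non-constant on the connected surface $M_d$, the strong maximum principle gives $u_1>0$ on this set. By oddness, $u_1<0$ on $\{\operatorname{Re}G<0\}$.

The same argument applies to $u_2$, with $\operatorname{Im}z$ and $\operatorname{Im}G$. $\square$

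### 4.2. Closing the periods

Let $d\in\overline\Omega$, and let $\epsilon$ be real and small, uniformly in $d$. The polynomial $AB+\epsilon^2P^2$ is monic of degree $2g+1$, with one simple root near each node. Grouping these roots according to the parity of the node, we obtain a factorization
$$AB+\epsilon^2P^2=A_\epsilon B_\epsilon\tag{4.2}$$
into coprime monic polynomials of degrees $g+1$ and $g$. They depend continuously on $(d,\epsilon)$. On the same curve $M_d$ define
$$\phi^\epsilon=\left(\frac{B_\epsilon-A_\epsilon}{2y},\ -i\,\frac{B_\epsilon+A_\epsilon}{2y},\ 1,\ \frac{\epsilon P}y\right)dx.\tag{4.3}$$

**Proposition 4.2.** *For every sufficiently small $\epsilon$ there is $d(\epsilon)\in\Omega$ for which $X^\epsilon=\operatorname{Re}\int\phi^\epsilon$ is a complete, proper minimal immersion of $M_{d(\epsilon)}$ with $C=4\pi(g+1)$. All limit points of $d(\epsilon)$ as $\epsilon\to0$ are balanced.*

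*Proof.* We check conditions (1)–(3). Condition (1) is the identity (4.2). For (2), the form $dx$ vanishes only where $y=0$. At those points $dx/y$ is non-zero, and $A_\epsilon$ and $B_\epsilon$ do not both vanish.

The last two components of $\phi^\epsilon$ have imaginary periods by construction. For the first two, (3) is the vanishing of
$$\Psi^\epsilon_j(d)=\frac1{2e_j}\left(\oint_{\gamma_j}\frac{A_\epsilon\,dx}y-\overline{\oint_{\gamma_j}\frac{B_\epsilon\,dx}y}\right),\qquad1\le j\le2g.$$
As $\epsilon\to0$, the continuous maps $\Psi^\epsilon$ converge to $a-\overline b$ uniformly on $\overline\Omega$. Corollary 3.7 provides a zero $d(\epsilon)$, and shows that the limit points are balanced.

Finally $A_\epsilon\,dx/y\sim2z^2dz$, so $m=3$, and (1.1) gives the value of $C$. $\square$

### 4.3. Embeddedness

**Proposition 4.3.** *The immersion $X^\epsilon$ is injective for all sufficiently small $\epsilon\ne0$.*

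*Proof.* Suppose not. Then there are non-zero $\epsilon_n\to0$ and points $p_n\ne q_n$ with the same image under
$$Y_n=\big(X_1^{\epsilon_n},\,X_2^{\epsilon_n},\,X_3^{\epsilon_n},\,X_4^{\epsilon_n}/\epsilon_n\big).$$
We may assume that $d(\epsilon_n)$ converges to a balanced vector $d$. In a smooth local trivialization of the family of curves, $Y_n$ converges to $Y=(X,u)$ in $C^1$ on compact sets.

On a fixed neighbourhood $|z|\ge R$ of the end we have, uniformly in $n$,
$$Y_{n,1}-iY_{n,2}=-\frac{z^3}3+E_n,\qquad Y_{n,3}=\operatorname{Re}z^2,\qquad Y_{n,4}=\operatorname{Re}\big((1-i)z\big)+O(1),\tag{4.4}$$
with $E_n=O(|z|)$ and $\nabla E_n=O(1)$. So, along a subsequence, either both $p_n$ and $q_n$ converge in $M_d$ or both tend to the end.

In the first case the two limits agree, by Lemma 4.1. But $Y$ is an immersion, so for large $n$ the maps $Y_n$ are injective on a fixed neighbourhood of the common limit. This is a contradiction.

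In the second case let $z_n$ and $z_n'$ be the coordinates of the two points. By (4.4) we may assume that
$$z_n/|z_n|\to\zeta,\qquad z_n'/z_n\to\omega,\qquad\omega^3=1.$$
If $\omega=1$, then $|z_n^3-z_n'^3|\ge|z_n|^2\,|z_n-z_n'|$ for large $n$, whereas $|E_n(z_n)-E_n(z_n')|=O(|z_n-z_n'|)$. This contradicts the first formula in (4.4).

If $\omega\ne1$, put $\kappa=e^{-i\pi/4}$. The other two formulas in (4.4) give
$$\operatorname{Re}\zeta^2=\operatorname{Re}(\omega^2\zeta^2),\qquad\operatorname{Re}(\kappa\zeta)=\operatorname{Re}(\kappa\omega\zeta).$$
Two distinct points of the unit circle with the same real part have product $1$. The first equation therefore says that $(\omega\zeta^2)^2=1$, and the second that $\omega\zeta^2=i$. These are incompatible. $\square$

**Theorem 4.4.** *For every $g\ge1$ and every sufficiently small $\epsilon\neq0$, the map $X^\epsilon$ is a complete, proper minimal embedding in $\mathbb R^4$ of a once-punctured surface of genus $g$, with $C=4\pi(g+1)$. Its image lies in no hyperplane, and is not a complex curve for any orthogonal complex structure.*

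*Proof.* A proper injective immersion is an embedding, so the first statement follows from Propositions 4.2 and 4.3.

The forms $A_\epsilon\,dx/y$, $dx$, $B_\epsilon\,dx/y$ and $P\,dx/y$ have poles of orders $4$, $3$, $2$ and $2$. Suppose that $\sum c_k\phi^\epsilon_k=0$ with real $c_k$. The pole of order four forces $c_1+ic_2=0$, and the remaining poles then force $c_3=c_4=0$. So the image lies in no hyperplane.

For a complex curve in $\mathbb R^4$, the form $\phi$ takes values in an eigenspace of the complex structure, so its components span a complex vector space of dimension at most two. Here the orders of the poles show that they span at least three dimensions. $\square$

**Corollary 4.5.** *Let $g\ge1$ and $N\ge4$. Every complete, orientable minimal surface in $\mathbb R^N$ with genus $g$ and one end has $C\ge4\pi(g+1)$, and equality is attained by a properly embedded surface.*

*Proof.* The inequality follows from (1.1) and Proposition 2.1. Theorem 4.4 gives equality in $\mathbb R^4\subset\mathbb R^N$. $\square$

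**Remark 4.6.** A one-ended complex curve with $m=3$ is a cubic, and so has genus at most one. For $g\ge2$, therefore, no surface attaining the minimum is holomorphic.

## Appendix. Colliding branch points

We prove Lemma 3.4. Take a sequence of solutions $(d,\tau)$ of $\Phi^\tau(d)=0$, suppressing its index. We must find a subsequence along which $d$ converges in $\mathbb R^{2g}_{>0}$.

Rescale $x$ by $\lambda=t_{2g}$, so that the nodes run from $0$ to $1$. In the new variable
$$f=\lambda h,\qquad h=\prod_{j=0}^{2g}(x-t_j)^{(-1)^j}.$$
The integrals and residues in (3.4) all scale by the same factor, so the equations keep their form. After passing to a subsequence, $\tau$ and the nodes converge, and $\lambda\to\lambda_\infty\in[0,\infty]$.

A *cluster* is a maximal set of nodes with the same limit. We call it even or odd according to its cardinality. There are at least two clusters, and the number of odd clusters is odd. We have to show that every cluster is a single node and that $0<\lambda_\infty<\infty$.

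Away from the limits of the nodes, $h$ converges to a rational function $h_\infty$. It has a simple zero or pole at each odd cluster, and is finite and non-zero at each even one. Its zeros and poles interlace, so it increases strictly between its poles.

The coefficients in (3.1) for $h$ stay bounded. Indeed the $r_j$ are positive, while $x_*$ and the sum of the $r_j$ are polynomials in the nodes. Hence on $[0,1]$
$$|h|^{\pm1/2}\le\mathrm{const}\cdot\Big(1+\sum_j|x-t_j|^{-1/2}\Big).$$
By uniform integrability, the integrals of $|h|^{\pm1/2}$ over the $I_j$ converge to the corresponding integrals of $|h_\infty|^{\pm1/2}$. The sum of the residues of $h^{\pm1}$ over a cluster converges to the residue of $h_\infty^{\pm1}$. These residues all have one sign, so each of them tends to zero in an even cluster.

### A.1. Inside a cluster

Let $t'$ be the zero and $t''$ the pole of $f$ that bound $I_j$, and write
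$$|f(x)|=\frac{|x-t'|}{|x-t''|}\,\varrho_j(x)\qquad\text{on }I_j.$$
*The function $\varrho_j$ takes the value $1$ on $\overline{I_j}$.* To see this, suppose that $\varrho_j>1$ throughout. Reflection in the midpoint of $I_j$ gives $a_j>b_j$, and moreover
$$r_j^{\rm o}=|I_j|\,\varrho_j(t'')>|I_j|/\varrho_j(t')=r_j^{\rm e}.$$
So $\Phi^\tau_j>0$. In the same way, $\varrho_j<1$ throughout would give $\Phi^\tau_j<0$.

Now let $t_p<\dots<t_q$ be a cluster with $q>p$ and with limit $\xi$. Let $H(x)$ be the part of $|f(x)|$ made up of $\lambda$ and the factors belonging to nodes outside the cluster. On $[t_p,t_q]$ the ratio $H/\lambda$ converges uniformly to a positive constant. We assume that $t_p$ is a zero of $f$; otherwise we argue with $1/f$.

Suppose first that the cluster is even. Its nodes form consecutive pairs, each consisting of a zero followed by a pole. Seen from the first interval, the zero of every later pair is nearer than its pole, so $\varrho_{p+1}\le H$. Seen from the last interval, the pole of every earlier pair is nearer, so $\varrho_q\ge H$. Both functions take the value $1$, and therefore
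$$\lambda\,|h_\infty(\xi)|\longrightarrow1.\tag{A.1}$$

Suppose next that the cluster is odd. The same pairing leaves the zero $t_q$ over, so $\varrho_{p+1}\le(t_q-t_p)H$. It follows that $\lambda_\infty=\infty$. If $t_p$ is a pole, the conclusion is $\lambda_\infty=0$.

### A.2. Between clusters

Suppose that $\lambda_\infty$ is $0$ or $\infty$. By (A.1) there are no even clusters. There are then at least three odd ones, so $h_\infty$ has both a zero and a finite pole. Summed over $j$, the two brackets in (3.4) are consequently comparable to
$$(1-\tau)\lambda^{1/2}+\tau\lambda\qquad\text{and}\qquad(1-\tau)\lambda^{-1/2}+\tau\lambda^{-1}.$$
One of these tends to $\infty$ and the other to $0$, which is impossible. Hence $0<\lambda_\infty<\infty$, and by A.1 every odd cluster is a single node.

Suppose finally that there is an even cluster. Then some interval $I_j$ joins an even cluster to a single node. Say this node is a zero of $f$; the case of a pole is symmetric. By (A.1), the function $|\lambda_\infty h_\infty|$ runs strictly monotonically between $0$ and $1$ on the limit of $I_j$. Thus
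$$\lim a_j<\lim b_j,\qquad\lim r_j^{\rm o}=0<\lim r_j^{\rm e}.$$
So $\lim\Phi_j^\tau<0$, whatever the limit of $\tau$. This contradiction shows that every cluster is a single node, and Lemma 3.4 follows. $\square$
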